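\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\ap}{\mathrm{AP}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\Sa}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cont}{\mathfrak{c}}

\title{Detecting closed almost periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological group is CAP if the almost periodic points of each of its flows form a closed set. Basso and Zucker characterized these groups by a uniformity on the universal minimal flow. We strengthen their theorem: ``closed'' can be weakened to ``Borel'' or to ``sequentially closed'', and for non-archimedean groups of any size it suffices to test the Samuel compactification. We also answer their question of whether CAP is a topological property of the universal minimal flow. It is not: we construct a Polish group which is not CAP, together with a coarser group topology which is CAP and has exactly the same minimal flows. The coarser topology has character continuum, which is the least possible.
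\end{abstract}

\section{Introduction}

The subject of this paper is the minimal dynamics of arbitrary topological groups; definitions are recalled in Section~\ref{Sec:Prelim}. For a $G$-flow $X$, let $\ap(X)$ be the union of the minimal subflows of $X$. The group $G$ is \emph{CAP} if $\ap(X)$ is closed for every $X$. By results of Barto\v{s}ov\'a--Zucker \cite{ZucThesis} and Jahel--Zucker \cite{JZ}, a Polish group is CAP exactly when its universal minimal flow $\M(G)$ is metrizable.

The main theorem of Basso and Zucker \cite[Theorem 6.1]{BZ} extends this to all groups: $G$ is CAP if and only if a canonical uniformity on $\M(G)$, the UEB uniformity, is the compact one. In the sequel \cite{BZ2}, where the class is called $\mathsf{CMD}$, they add characterizations through ultracopowers, an abstract Ramsey correspondence, and forcing extensions. Two possible improvements of the main theorem are left open in \cite{BZ}. One is to test the CAP property on the Samuel compactification $\Sa(G)$ alone, which is done there for precompact and for \emph{ambitable} groups. The other is to replace the uniformity by a condition on the topological space $\M(G)$ \cite[Question 7.11]{BZ}.

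Our first result enlarges the list of equivalent conditions. For $V\subseteq G$, let $\cov(V)$ be the least size of a set $P$ with $VP=G$. Call a symmetric neighborhood $V$ of the identity \emph{stable} if $\cov(V)$ is infinite and equals $\cov(V^6)$.

\begin{theorem*}
For every topological group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is CAP.
\item $\ap(X)$ is sequentially closed in every $G$-flow $X$.
\item $\ap(X)$ is Borel in every $G$-flow $X$.
\end{enumerate}
If $G$ is non-archimedean, or has a stable neighborhood, they are also equivalent to:
\begin{enumerate}
\item[4.] $\ap(\Sa(G))$ is closed.
\end{enumerate}
\end{theorem*}

A precedent for item 3 is the theorem of Hindman and Strauss \cite{HS} that the smallest ideal of $\beta\mathbb{N}$ is not Borel. For item 4 we use a covering argument of Pachl \cite{Pachl}, but we do not need ambitability. Whether every group is precompact or ambitable is open, and the recent note \cite{Pachl2} treats a single non-archimedean group lying outside the known sufficient conditions. We have not been able to prove that item 4 implies item 1 for all groups.

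Our second result, which takes up most of the paper, answers \cite[Question 7.11]{BZ} in the negative. Even the action of the abstract group $G$ on $\M(G)$ does not determine whether $G$ is CAP.

\begin{theorem*}
There is a group $G$ with two non-archimedean group topologies $\tau_0\subseteq\tau_1$ such that:
\begin{enumerate}
\item $(G,\tau_0)$ is CAP;
\item $(G,\tau_1)$ is Polish and is not CAP;
\item $(G,\tau_0)$ and $(G,\tau_1)$ have the same minimal flows, and so the same universal minimal flow.
\end{enumerate}
\end{theorem*}

This gives the exact range in which a topological criterion exists. Among groups of character at most $\kappa$, where $\kappa$ is infinite, the space $\M(G)$ determines whether $G$ is CAP if and only if $\kappa<\cont$ (Corollary~\ref{Cor:Threshold}).

The group $G$ is a kaleidoscopic group in the sense of Duchesne, Monod and Wesolek \cite{DMW}. Universal minimal flows of such groups were computed by Basso and Tsankov \cite{BT}, following work of Kwiatkowska \cite{Kw}, and we use their strategy. Their results concern closed permutation groups with the pointwise convergence topology, which is not our setting, so we give full proofs. The new ingredient is the local group. It is extremely amenable and has open subgroups with infinitely many orbits, yet the stabilizer of any finite family of sets invariant under such a subgroup has only finitely many orbits.

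Section~\ref{Sec:Prelim} collects background, and Section~\ref{Sec:AP} proves the first theorem. Section~\ref{Sec:Local} constructs the local group. Section~\ref{Sec:Kal} finds an extremely amenable subgroup of the associated kaleidoscopic group, and Section~\ref{Sec:UMF} proves the second theorem.

\subsection*{Notation}

Groups and flows are Hausdorff. We write $\cN_G$ for a base of symmetric open neighborhoods of $1_G$, and $\cont$ for $2^{\aleph_0}$. Results of \cite{BZ} are numbered as in the arXiv version.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Flows}

A \emph{$G$-flow} is a compact space with a continuous left action of $G$. It is \emph{minimal} if all orbits are dense. The flow $\M(G)$ is the unique minimal flow which maps onto all the others. A set $S\subseteq G$ is \emph{syndetic} if finitely many left translates of $S$ cover $G$. A set $T\subseteq G$ is \emph{thick} if for each finite $F\subseteq G$ there is $x$ with $Fx\subseteq T$. If $x\in\ap(X)$ and $O\ni x$ is open, then $\{g:gx\in O\}$ is syndetic. A surjective $G$-map $X\to Y$ sends $\ap(X)$ onto $\ap(Y)$.

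Every bounded right uniformly continuous function on $G$ extends continuously to $\Sa(G)$, and $\Sa(G)$ maps onto every flow with a dense orbit. Each minimal subflow $M\subseteq\Sa(G)$ is isomorphic to $\M(G)$. It contains a point $u$, an idempotent, such that $g_iu\to q$ whenever $g_i\in G$ and $g_i\to q\in M$.

For each $U\in\cN_G$ there is a continuous right-invariant pseudo-metric $d$ with $d(1):=\{g:d(1_G,g)<1\}\subseteq U$. The $1$-Lipschitz functions $(G,d)\to[0,1]$, under pointwise convergence, form a flow $\lip(d)$ with the action $(g\cdot f)(h)=f(hg)$.

\begin{fact}[{\cite[5.5--5.7 and 6.1]{BZ}}]\label{Fact:BZ}\mbox{}
\begin{enumerate}
\item $G$ fails to be CAP if and only if there are $U\in\cN_G$ and non-empty open sets $A_n\subseteq\M(G)$, $n<\omega$, with the sets $UA_n$ pairwise disjoint.
\item If $G$ is CAP, then the uniformity of the compact space $\M(G)$ has a base indexed by $\cN_G$. If $G$ is not CAP, then $\beta\omega$ embeds in $\M(G)$.
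\end{enumerate}
\end{fact}

\subsection{Extreme amenability}

A group is \emph{non-archimedean} if its open subgroups form a base at the identity. It is \emph{extremely amenable} if each of its flows has a fixed point. The latter property passes to coarser group topologies and to increasing unions of subgroups. For Polish groups it passes to open subgroups \cite[Lemma 13]{BPT}.

Say that an action of a group $K$ on a set $P$ is \emph{Ramsey} if, for every finite $k$, the orbit closure of every coloring $\chi\in k^P$ contains a constant coloring. Equivalently, for every such $\chi$, each finite subset of $P$ has a translate on which $\chi$ is constant.

\begin{fact}[{\cite[Section 4]{KPT}}]\label{Fact:KPT}
A non-archimedean Polish group $K$ is extremely amenable if and only if its action on $K/V$ is Ramsey for every open subgroup $V$. It suffices to consider $V$ in a base at the identity.
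\end{fact}

We will use the following consequence of compactness.
\begin{itemize}
\item[$(*)$] Let $K$ act by homeomorphisms on a compact space. If each member of a family of closed invariant sets meets every orbit closure, then so does the intersection of the family.
\end{itemize}
For instance, a product of two Ramsey actions is Ramsey. Indeed, by $(*)$ we may pass to a coloring of $P_1\times P_2$ which is constant on each $P_1\times\{p\}$, and then use the second action.

The next lemma is a form of a standard computation; compare \cite[Section 2]{BT}.

\begin{lemma}\label{Lem:Stone}
Let $G$ be non-archimedean and let $H\le G$ be extremely amenable. Let $\mathcal{C}$ be the Boolean algebra of sets $S\subseteq G$ such that $USH=S$ for some open subgroup $U$. Suppose that every non-empty $S\in\mathcal{C}$ is syndetic. Then $\M(G)$ is the Stone space $X$ of $\mathcal{C}$. Moreover, $G$ is CAP if and only if $U\backslash G/H$ is finite for every open subgroup $U$.
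\end{lemma}

\begin{proof}
The group $G$ acts on $\mathcal{C}$ by left translation with open stabilizers, so $X$ is a flow. It is minimal by syndeticity. Given a flow $Y$, choose an $H$-fixed point $y\in Y$. For $\varphi\in C(Y)$, the function $g\mapsto\varphi(gy)$ is right uniformly continuous and right $H$-invariant, so it is a uniform limit of $\mathcal{C}$-simple functions. This defines an equivariant homomorphism $C(Y)\to C(X)$, and hence a $G$-map $X\to Y$. Thus $X=\M(G)$.

The double cosets $UgH$ give disjoint, non-empty, $U$-invariant clopen subsets of $X$. Conversely, suppose that $A_n\subseteq X$ are non-empty and open, with the $UA_n$ pairwise disjoint. Then each $A_n$ contains the clopen set of some non-empty $S_n\in\mathcal{C}$, and the $US_n$ are disjoint unions of double cosets. Now apply Fact~\ref{Fact:BZ}.
\end{proof}

\section{Almost periodic points of non-CAP groups}\label{Sec:AP}

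The first lemma refines the construction in the proof of \cite[Theorem 6.1]{BZ}. It produces a sequence, all of whose terms are images of one point of $\M(G)$.

\begin{lemma}\label{Lem:Sequence}
Suppose that $G$ is not CAP. Then there are a continuous right-invariant pseudo-metric $d$, a point $p\in\M(G)$, and $G$-maps $\theta_n\colon\M(G)\to\lip(d)$ such that the functions $f_n:=\theta_n(p)$ converge to some $f\notin\ap(\lip(d))$.
\end{lemma}

\begin{proof}
Realize $\M(G)$ as $M\subseteq\Sa(G)$, with idempotent $u$. Take $U$ and $A_n$ from Fact~\ref{Fact:BZ}, and $d$ with $d(1)\subseteq U$. Put $B_n=\bigcup_{k\ge n}A_k$ and $R_n=\{g:gu\in B_n\}$. Extend the function $g\mapsto\max(0,1-d(g,R_n))$ to $\Sa(G)$, and let $\psi_n$ be the restriction of this extension to $M$. The $\psi_n$ decrease, and $|\psi_n(gq)-\psi_n(hq)|\le d(g,h)$. So $\theta_n(q)(g):=\psi_n(gq)$ defines a $G$-map $M\to\lip(d)$.

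Let $g_i\to q\in M$, so that $g_iu\to q$. If $q\in B_n$, then eventually $g_i\in R_n$, and $\psi_n(q)=1$. If $\psi_n(q)>0$, then eventually $g_i\in UR_n$, and $q\in\overline{UB_n}$.

Pick $p\in\bigcap_n\overline{B_n}$. The $f_n$ decrease to a function $f$ with $f(1_G)=1$. If $f(g)>0$, then $gp$ lies in $Z:=\bigcap_n\overline{UB_n}$. The set $Z$ misses every $UA_k$, so $Z\subseteq\overline{UB_0}\setminus UB_0$ is nowhere dense. If $f$ were almost periodic, then $\{g:f(g)>0\}$ would be syndetic. Finitely many translates of $Z$ would then cover the dense set $Gp$, which is impossible.
\end{proof}

The next lemma follows the method of \cite{Pachl}. The claim in its proof is due to Bouziad and Troallic \cite{BoT}, and goes back to Uspenskij and Solecki in the finite case.

\begin{lemma}\label{Lem:Thick}
If $V$ is stable, then there are thick sets $T_n\subseteq G$, $n<\omega$, with $VT_n\cap T_m=\emptyset$ for $n\ne m$.
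\end{lemma}

\begin{proof}
Let $\mu=\cov(V)$, and write $A=V^3$.

\begin{claim}
If $K$ is finite and $|Q|<\mu$, then $KAQ\ne G$.
\end{claim}

We induct on $|K|$, the case $K=\emptyset$ being trivial. Suppose that $KAQ=G$. Fix $k\in K$ and put $K'=K\setminus\{k\}$. As $\cov(V^6)=\mu$, there is $x\notin A^{-1}AQ$. Then $kAx$ misses $kAQ$, so $kAx\subseteq K'AQ$. Hence $G=K'A(Q\cup Qx^{-1}Q)$, against the induction hypothesis. This proves the claim.

Fix $P$ with $|P|=\mu$ and $VP=G$. List the pairs $(K,n)$, with $K\subseteq P$ finite and $n<\omega$, as $(K_\alpha,n_\alpha)_{\alpha<\mu}$. By the claim we can recursively choose $x_\alpha\notin K_\alpha^{-1}V^3\bigcup_{\beta<\alpha}K_\beta x_\beta$. Let $T_n=\bigcup\{VK_\alpha x_\alpha:n_\alpha=n\}$. Every finite subset of $G$ lies in some $VK$, so $T_n$ is thick. The choice of the $x_\alpha$ gives $VT_n\cap T_m=\emptyset$ for $n\neq m$.
\end{proof}

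\begin{theorem}\label{Thm:AP}
Suppose that $G$ is not CAP, and let $d$ be as in Lemma~\ref{Lem:Sequence}.
\begin{enumerate}
\item $\ap(\lip(d))$ is not sequentially closed.
\item $\ap(\lip(d)^{\omega_1})$ is not Borel.
\item If $G$ has a stable neighborhood, then $\ap(\Sa(G))$ is not closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 is immediate from Lemma~\ref{Lem:Sequence}.

For item 2, pass to a subsequence so that the $f_n$ are distinct. Identify the closed set $Y=(\{f_n:n<\omega\}\cup\{f\})^{\omega_1}$ with $(\omega+1)^{\omega_1}$. A point $(f_{n(\alpha)})_\alpha$ is the image of $p$ under the $G$-map $(\theta_{n(\alpha)})_\alpha$, so it is almost periodic. A point with some coordinate equal to $f$ is not. So the almost periodic points in $Y$ form the set $\omega^{\omega_1}$, and it suffices to show that this set lacks the Baire property in $Y$.

Since $Y$ is ccc, every open set has a dense open subset depending on countably many coordinates. If $\omega^{\omega_1}$ had the Baire property, there would thus be an open set $O$ and a comeager set $Y_0$, both depending on a countable set $J$ of coordinates, with $\omega^{\omega_1}\cap Y_0=O\cap Y_0$. Choose $y\in Y_0$ whose coordinates in $J$ are all finite, which is a comeager condition. By altering $y$ off $J$ we can put it inside or outside $\omega^{\omega_1}$ without affecting membership in $O$ or $Y_0$. This is a contradiction.

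For item 3, take $V$ and $T_n$ from Lemma~\ref{Lem:Thick}, and $d'$ with $d'(1)\subseteq V$. Define
\[
\Phi(g)=\sup_n\max\bigl(0,\,f_n(g)-d'(g,T_n)\bigr).
\]
Then $\Phi\in\lip(d+d')$ and $\Phi=f_n$ on $T_n$. Let $X$ be the orbit closure of $\Phi$. For each finite $F\subseteq G$ choose $x_F$ with $Fx_F\subseteq T_n$, so that $x_F\cdot\Phi$ and $x_F\cdot f_n$ agree on $F$. Taking a cluster point, we see that $X$ meets the minimal flow $\overline{G\cdot f_n}$. Hence $X$ contains every $f_n$, and therefore $f$. So $\ap(X)$ is not closed. As $\ap(X)$ is the image of $\ap(\Sa(G))$ under a $G$-map, $\ap(\Sa(G))$ is not closed either.
\end{proof}

An open subgroup of infinite index is a stable neighborhood. A non-archimedean group without such a subgroup is precompact, hence CAP \cite[Example 3.3]{BZ}. This completes the proof of the first theorem of the introduction.

\section{A permutation group with two topologies}\label{Sec:Local}

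This section is devoted to the following proposition.

\begin{prop}\label{Prop:Local}
There are a countable set $\Omega$, a transitive group $\Gamma$ of permutations of $\Omega$, and non-archimedean group topologies $\tau_0\subseteq\tau_1$ on $\Gamma$, of character at most $\cont$, such that:
\begin{enumerate}
\item $(\Gamma,\tau_1)$ is Polish and extremely amenable;
\item some $\tau_1$-open subgroup has infinitely many orbits on $\Omega$;
\item every $\tau_0$-open subgroup has finitely many orbits on $\Omega$;
\item stabilizers of points are $\tau_0$-open, and if the stabilizer of a subset of $\Omega$ is $\tau_1$-open, then it is $\tau_0$-open.
\end{enumerate}
\end{prop}

\subsection{The construction}

Fix positive reals $\alpha_n$, $n<\omega$, which are linearly independent over $\mathbb{Q}$ and dense in $(0,\infty)$. Identify each finite $x\subseteq\omega$ with the real number $\sum_{n\in x}\alpha_n$, and let $L$ be the resulting subset of $\mathbb{R}$. Let $\bA$ be the algebra of subsets of $L$ generated by the cylinders $[s;n]=\{x:x\cap n=s\}$, where $s\subseteq n<\omega$. It has two properties.
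\begin{itemize}
\item[(A1)] Every non-empty $a\in\bA$ has a minimum, and every point of $L$ is the minimum of some $a\in\bA$.
\item[(A2)] If $a\in\bA$ and $\min a\le r<r'\le\infty$, then some $b\subseteq a$ in $\bA$ has $r<\min b<r'$.
\end{itemize}
The first holds because $\min[s;n]=s$. For the second, let $s=\min a$ and take $b=[s\cup\{k\};k+1]$ for a suitable large $k$.

Choose $z_0<z_1<\cdots$ so that $\beta:=\sum_k\alpha_{z_k}$ is finite and not in $L$. This is possible because continuum many finite sums arise in this way. Put $t_0=L$ and $t_{n+1}=[\{z_0,\dots,z_n\};z_n+1]$. The sets $t_n$ decrease and have empty intersection, and each $a\in\bA$ contains or misses $t_n$ for all large $n$. The numbers $\beta_n:=\min t_n$ increase strictly to $\beta$. Put
\[
b_n=t_n\setminus t_{n+1},\qquad \Omega=L\cap(\beta,\infty).
\]
Note that $\min b_n=\beta_n$, and that by (A2) every non-empty member of $\bA$ meets $\Omega$.

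Let $\Gamma_N$ be the group of increasing bijections $g$ of $L$ such that $g\bA=\bA$ and $gt_n=t_n$ for all $n\ge N$. Let $\Gamma=\bigcup_N\Gamma_N$. Each $g\in\Gamma$ fixes almost all $\beta_n$, so it preserves $\Omega$. If $g$ fixes $\Omega$ pointwise, then it fixes each $a\in\bA$, and so $g=1$ by (A1). Thus $\Gamma$ is a permutation group of $\Omega$.

Let $\varphi$ be an automorphism of $\bA$ which preserves the relation $\min a\le\min b$. By (A1), the rule $\min a\mapsto\min\varphi(a)$ defines an increasing bijection of $L$. This bijection induces $\varphi$, because $x\in a$ exactly when $x=\min b$ for some $b\subseteq a$. So $\Gamma_N$ is a closed subgroup of $\mathrm{Sym}(\bA)$, and we give it that Polish topology. It is the stabilizer of $t_N$ in $\Gamma_{N+1}$, an open subgroup of countable index. Hence $\Gamma$ has a Polish group topology $\tau_1$ in which every $\Gamma_N$ is open. A base at the identity is given by the subgroups
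\[
V(C,N)=\{g\in\Gamma_N: ga=a\text{ for all }a\in C\},
\]
where $C\subseteq\bA$ is a finite subalgebra. By (A1), stabilizers of points are $\tau_1$-open.

Let $\tau_0$ be the topology of pointwise convergence on the $\Gamma$-invariant family of all subsets of $\Omega$ which have $\tau_1$-open stabilizers. Then $\tau_0\subseteq\tau_1$, the character of $\tau_0$ is at most $\cont$, and item 4 holds.

\subsection{Orbits}

We order the atoms of a finite subalgebra $C\subseteq\bA$ by their minima. For $M\ge1$, call $C$ \emph{$M$-adapted} if $t_M$ is an atom of $C$ and no atom of $C$ has its minimum in $(\beta_M,\beta)$.

For any $C$ and $N$, the algebra $C_M$ generated by $C$ and $t_N,\dots,t_M$ is $M$-adapted for all large $M$. Indeed, once $t_M$ lies inside an atom of $C$, increasing $M$ by one only splits $t_M$ into $b_M$ and $t_{M+1}$, and $\beta_M$ eventually passes all the other minima below $\beta$. Since $V(C_M,M)=V(C,N)$, adapted algebras suffice to describe a base of $\tau_1$.

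An isomorphism between $M$-adapted algebras is \emph{admissible} if it preserves the order of atoms and fixes $t_M$.

\begin{lemma}\label{Lem:ExtendAlg}
Every admissible isomorphism $\varphi\colon C\to C'$ of $M$-adapted algebras is induced by an element of $\Gamma_M$.
\end{lemma}

\begin{proof}
We argue by back-and-forth. Let $a\in\bA$. Choose $M'>M$ so that $C$, $a$ and $t_M,\dots,t_{M'}$ generate an $M'$-adapted algebra $B$. Adjoin $t_{M+1},\dots,t_{M'}$ to both $C$ and $C'$, and let $\varphi$ fix them. Then $\varphi$ is an admissible isomorphism of $M'$-adapted algebras.

Now $B$ is reached from $C$ by finitely many steps. In each step an atom $e\ne t_{M'}$ is split by removing a set $e_1$ with $\min e_1>\min e$. List the minima of the current atoms in increasing order, together with $\beta$ and $\infty$. Do the same on the other side. The two lists correspond, since in both of them $\beta$ immediately follows $\beta_{M'}$. The point $\min e_1$ lies in a gap of the first list which is above $\min e$ and is not $(\beta_{M'},\beta)$. By (A2), there is $e_1'\subseteq\varphi(e)$ with minimum in the corresponding gap of the second list. Setting $\varphi(e_1)=e_1'$ keeps $\varphi$ admissible.

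So we can add $a$ to the domain of $\varphi$, and symmetrically to its range. In the limit we obtain an automorphism of $\bA$ which preserves the relation $\min a\le\min b$ and fixes $t_n$ for all $n\ge M$.
\end{proof}

The minima of the atoms of $C$ cut $\Omega$ into finitely many points and open intervals. Call these the \emph{cells} of $C$.

\begin{lemma}\label{Lem:Orbits}
Let $C$ be $M$-adapted. The orbits of $V(C,M)$ on $\Omega$ are the non-empty sets $e\cap J$, where $J$ is a cell and $e$ is either an atom other than $t_M$ or one of the $b_n$ with $n\ge M$.
\end{lemma}

\begin{proof}
These sets are invariant and cover $\Omega$. Let $x,y\in e\cap J$, where $J$ is an open interval. Adjoining more sets $t_n$ to $C$ and raising $M$ changes neither the cells nor the group. So we may assume that $e$ is an atom other than $t_M$. Choose $e_x,e_y\subseteq e$ in $\bA$ with minima $x$ and $y$. The isomorphism which fixes $C$ and sends $e_x$ to $e_y$ is admissible. Its extension lies in $V(C,M)$ and sends $x$ to $y$.
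\end{proof}

Item 2 of Proposition~\ref{Prop:Local} follows, since every $b_n$ meets $\Omega$. So does transitivity: given $x,y\in\Omega$, take $C$ to be generated by a set $t_M$ containing neither point.

\begin{lemma}
Every $\tau_0$-open subgroup $W$ has finitely many orbits on $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $W$ is the intersection of the stabilizers of sets $E_1,\dots,E_k\subseteq\Omega$, all invariant under one group $V(C,M)$, with $C$ being $M$-adapted. Call $n,m\ge M$ equivalent if
\[
b_n\cap J\subseteq E_i\iff b_m\cap J\subseteq E_i
\]
for every cell $J$ and every $i$. There are finitely many equivalence classes. By Lemma~\ref{Lem:Orbits}, it suffices to show that $(b_n\cup b_m)\cap J$ lies in one $W$-orbit whenever $n$ and $m$ are equivalent.

Take $M'>n,m$. Let $C'$ be generated by $C$, $t_{M'}$, and the $b_l$ with $M\le l<M'$ and $l\ne n,m$. Then $C'$ is $M'$-adapted, has the same cells as $C$, and has $b_n\cup b_m$ as an atom. By Lemma~\ref{Lem:Orbits}, each non-empty $(b_n\cup b_m)\cap J$ is an orbit of $V(C',M')$, and each $E_i$ is a union of orbits of $V(C',M')$. In particular $V(C',M')\subseteq W$, and the lemma follows.
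\end{proof}

\subsection{The Ramsey property}

An \emph{ordered algebra} is a finite Boolean algebra with a linear order on its atoms. An \emph{embedding} $e$ of ordered algebras is a Boolean embedding such that, for atoms $a<a'$, the first atom below $e(a)$ precedes the first atom below $e(a')$. Elements of $\Gamma$ restrict to embeddings between finite subalgebras of $\bA$. We need the dual Ramsey theorem.

\begin{fact}[\cite{GR}; see {\cite[Section 6]{KPT}}]\label{Fact:GR}
For all ordered algebras $A,B$ and all $k<\omega$, there is an ordered algebra $R$ such that every $k$-coloring of $\emb(A,R)$ is constant on $e\circ\emb(A,B)$ for some $e\in\emb(B,R)$.
\end{fact}

\begin{lemma}
$(\Gamma,\tau_1)$ is extremely amenable.
\end{lemma}

\begin{proof}
Let $V=V(C,N)$, let $\chi\colon\Gamma/V\to k$, and let $F\subseteq\Gamma$ be finite. Enlarging $C$ and $N$ without changing $V$, we may assume that $F\subseteq\Gamma_N$. Let $A$ be generated by $C$ and $t_N,\dots,t_M$. Let $B$ be generated by $A$ and the algebras $fC$ for $f\in F$. Choose $M$ so large that both are $M$-adapted. Then $V=V(A,M)$, and each $f\in F$ restricts to an embedding $A\to B$ which fixes $t_M$.

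Take $R$ from Fact~\ref{Fact:GR}. For $t\in R$, call an embedding of $A$ or $B$ into $R$ a \emph{$t$-embedding} if it sends $t_M$ to $t$. We claim that some $t$ has the following property: every $k$-coloring of the $t$-embeddings of $A$ is constant on $\{e\circ f|_A:f\in F\}$ for some $t$-embedding $e$ of $B$. Otherwise, the union over all $t$ of counterexamples would contradict the choice of $R$. (This is the usual way to add constants; compare \cite{BPT}.)

Fix such a $t$. Since $t_M$ is an atom of $A$ and of $B$, all $t$-embeddings take values in the subalgebra generated by $t$ and the atoms outside $t$. So we may assume that $t$ is an atom of $R$. It is not the first atom, because $t_M$ is not the first atom of $B$. Use (A2) to split off from $L\setminus t_M$ the required numbers of sets with minima in $(0,\beta_M)$ and in $(\beta,\infty)$. This identifies $R$ with an $M$-adapted subalgebra of $\bA$ in which $t=t_M$.

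Every $t$-embedding is now an admissible isomorphism onto its image. By Lemma~\ref{Lem:ExtendAlg}, a $t$-embedding $e$ of $A$ extends to some $g_e\in\Gamma_M$, and the coset $g_eV$ depends only on $e$. Color $e$ by $\chi(g_eV)$. Take a $t$-embedding of $B$ as in the claim and extend it to $g\in\Gamma_M$. Then $\chi(gfV)$ is the same for all $f\in F$, and Fact~\ref{Fact:KPT} applies.
\end{proof}

This completes the proof of Proposition~\ref{Prop:Local}.

\section{Kaleidoscopic groups}\label{Sec:Kal}

Fix $\Gamma$ and $\Omega$ as in Proposition~\ref{Prop:Local}. Let $D$ be the countable set of branch points of the Wa\.zewski dendrite of infinite order. A \emph{branch at $v\in D$} is the trace on $D$ of a component of the complement of $v$. By \cite[Section 3]{DMW}, the branches at each $v$ can be labeled bijectively by $\Omega$ so that the following holds, where $\lambda_v(w)$ is the label of the branch at $v$ containing $w$.
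\begin{itemize}
\item[(K)] For all $u\ne w$ in $D$ and all $i\ne j$ in $\Omega$, there is $v$ between $u$ and $w$ with $\lambda_v(u)=i$ and $\lambda_v(w)=j$.
\end{itemize}
A \emph{subtree} is a non-empty finite subset of $D$ which contains the center of each of its triples.

Let $G$ be the group of bijections $g$ of $D$ such that for each $v$ there is $\sigma(g,v)\in\Gamma$ with
\[
\lambda_{gv}(gw)=\sigma(g,v)\lambda_v(w)\qquad\text{for all }w\ne v.
\]
We call $\sigma(g,v)$ the \emph{local action} of $g$ at $v$. It satisfies $\sigma(gh,v)=\sigma(g,hv)\sigma(h,v)$. For a subtree $A$ and a subgroup $V\le\Gamma$, put
\[
U(A,V)=\{g\in G: gv=v\text{ and }\sigma(g,v)\in V\text{ for all }v\in A\}.
\]
Letting $V$ range over the $\tau_i$-open subgroups, we obtain a base at the identity for a group topology on $G$, again denoted $\tau_i$. The topology $\tau_1$ is Polish, since it makes $G$ a closed subgroup of $\Gamma^D\rtimes\mathrm{Sym}(D)$.

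The next lemma is a version of the homogeneity results of \cite{DMW}.

\begin{lemma}\label{Lem:ExtendTree}
Let $A$ be a subtree and $f\colon A\to D$ an injection. Let $\gamma_v\in\Gamma$, for $v\in A$, satisfy $\lambda_{fv}(fw)=\gamma_v\lambda_v(w)$ for all distinct $v,w\in A$. Then $f$ extends to some $g\in G$ with $\sigma(g,v)=\gamma_v$ for all $v\in A$.
\end{lemma}

\begin{proof}
On the domain side, replace $\lambda_v$ by $\gamma_v\lambda_v$ for $v\in A$. Property (K) survives this finite change, and $f$ now preserves labels. As $v$ is between $u$ and $w$ exactly when $\lambda_v(u)\ne\lambda_v(w)$, the image of $f$ is a subtree. We extend $f$ to a label-preserving bijection by back-and-forth.

Any point can be added to a subtree in at most two steps of the following kinds. The first adds a point between two adjacent points, and (K) provides a matching point. The second adds a point $x$ in an unoccupied branch at some $v\in A$. Here we take any $y$ in the branch at $fv$ with the same label, and use (K) to find $x'$ between $fv$ and $y$ with $\lambda_{x'}(fv)=\lambda_x(v)$.
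\end{proof}

In particular, $G$ is transitive on branches. For a branch $C$ at $o$, let
\[
E_C=\{g\in G: gv=v\text{ and }\sigma(g,v)=1\text{ for all }v\notin C\}.
\]
Suppose that $g\in G$ fixes $o$ and preserves $C$. Then the map $g_C$ which equals $g$ on $C$ and is the identity elsewhere belongs to $E_C$, and it has the same local actions as $g$ on $C$.

The following is the analogue in our setting of the Ramsey theorem for decorated trees of \cite{BT}, which generalizes a theorem of Soki\'c \cite{So}.

\begin{prop}\label{Prop:Branch}
For every branch $C$, the group $(E_C,\tau_1)$ is extremely amenable.
\end{prop}

\begin{proof}
A \emph{pattern} is a triple $(A,o,V)$ of the following kind. The non-empty set $A$ lies in one branch at $o$, and $A\cup\{o\}$ is a subtree. The group $V\le\Gamma$ is $\tau_1$-open and fixes $\lambda_v(w)$ for all $v\in A$ and all $w\ne v$ in $A\cup\{o\}$. A \emph{copy} of the pattern in a branch $C'$ at $o'$ consists of an injection $f\colon A\to C'$ and cosets $\gamma_vV$, for $v\in A$, such that $\lambda_{fv}(fw)=\gamma_v\lambda_v(w)$ for the same $v$ and $w$. Here we set $fo=o'$.

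An element $g\in G$ acts on copies by $(f,(\gamma_vV))\mapsto(gf,(\sigma(g,fv)\gamma_vV))$. If $C$ is the branch at $o$ containing $A$, then by Lemma~\ref{Lem:ExtendTree} the $E_C$-set of copies in $C$ is $E_C/(E_C\cap U(A,V))$. These stabilizers form a base at the identity of $E_C$. By Fact~\ref{Fact:KPT}, it thus suffices to prove that the action of $E_{C'}$ on the copies in $C'$ is Ramsey, for every pattern and every branch $C'$.

We induct on $|A|$. Since $G$ is transitive on branches, we may take $C'=C$. For distinct $u,v\in C$, write $u<v$ if $u$ is between $o$ and $v$. A \emph{cone} is a branch, at a point of $C$, which does not contain $o$. Let $r$ be the least point of $A$, and call $fr$ the \emph{root} of a copy. Split $A\setminus\{r\}$ into the sets $A_i=\{w\in A\setminus\{r\}:\lambda_r(w)=i\}$, where $i$ ranges over the finite set $I$ of labels that occur. A copy with root $v$ amounts to:
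\begin{itemize}
\item a coset $\gamma V$ with $\gamma\lambda_r(o)=\lambda_v(o)$, and
\item for each $i\in I$, a copy of $(A_i,r,V)$ in the cone at $v$ labeled $\gamma i$.
\end{itemize}

We work in the compact space of $k$-colorings of the copies in $C$. Let $Z_v$ be the closed set of colorings which are constant on the copies with root $v$. Let $K_v\le E_C$ consist of the elements which fix $v$ and which fix, with trivial local action, every point of the branch at $v$ containing $o$.

\begin{claim}
Every $K_v$-orbit closure meets $Z_v$.
\end{claim}

Let $N\le K_v$ be generated by the commuting groups $E_{C''}$, where $C''$ is a cone at $v$. For each coset $\gamma V$ as above, consider the colorings which are constant on the copies with root $v$ and root coset $\gamma V$. They form a closed $N$-invariant set. This set meets every $N$-orbit closure, by the induction hypothesis and because products of Ramsey actions are Ramsey. By $(*)$, we may pass to a coloring which, on copies with root $v$, depends only on $\gamma V$.

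The cosets $\gamma V$ in question form one orbit of the stabilizer $\Delta$ of $\lambda_v(o)$. The group $\Delta$ is open in $(\Gamma,\tau_1)$, hence extremely amenable, so its action on these cosets is Ramsey. Finally, $\sigma(\cdot,v)$ maps $K_v$ onto $\Delta$. Indeed, Lemma~\ref{Lem:ExtendTree} gives $g$ fixing $v$ with any prescribed local action in $\Delta$. If $C_0$ is the branch at $v$ containing $o$, then $g_{C_0}^{-1}g\in K_v$ has the same local action at $v$. The claim follows.

Unless $w<v$, the group $K_w$ fixes $v$, and therefore preserves $Z_v$. So we can apply the claim successively to any finite set of points, taking smaller points first, without losing what has been gained. By compactness, every $E_C$-orbit closure meets $\bigcap_vZ_v$. We may therefore assume that the color of each copy is $\theta(v)$, where $v$ is its root and $\theta\colon C\to k$.

It remains to move a given finite $B\subseteq C$, by an element of $E_C$, into a single $\theta$-class. We may assume that $B\cup\{o\}$ is a subtree. There are a color $j$ and a cone $C_1$ such that every cone inside $C_1$ contains a point of color $j$. Otherwise, a decreasing sequence of $k$ cones would end in a cone omitting all colors.

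Define $f\colon B\to C_1\cap\theta^{-1}(j)$ recursively, starting with any value at the least point of $B$. Given $fb$, use the transitivity of $\Gamma$ to choose $\gamma_b$ with $\gamma_b\lambda_b(o)=\lambda_{fb}(o)$. For each immediate successor $b'$ of $b$ in $B$, let $fb'$ be a point of color $j$ in the cone at $fb$ labeled $\gamma_b\lambda_b(b')$. Put $fo=o$ and $\gamma_o=1$. Lemma~\ref{Lem:ExtendTree} extends $f$ to some $g\in G$, and $g_C$ is as required.
\end{proof}

\section{The common universal minimal flow}\label{Sec:UMF}

Choose points $o_n\in D$ and branches $C_n$ at $o_n$ with $C_n\cup\{o_n\}\subseteq C_{n+1}$ and $\bigcup_nC_n=D$. To do so, enumerate $D$ as $(d_n)$, pick $o_{n+1}$ in a branch at $o_n$ which differs from $C_n$ and misses $d_n$, and let $C_{n+1}$ be the branch at $o_{n+1}$ containing $o_n$. Put
\[
H=\bigcup_nE_{C_n}.
\]
This is an increasing union. By Proposition~\ref{Prop:Branch}, $H$ is extremely amenable for $\tau_1$, and hence for $\tau_0$. For $g\in G$ and $v\in D$, the label $\lambda_v(go_n)$ is the same for all $n$ with $v\in gC_n$. Denote it by $\xi_v(g)$, and put
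\[
[v,i]=\{g\in G:\xi_v(g)=i\}.
\]

Let $A$ be a subtree, and let $V\le\Gamma$ fix $\lambda_v(w)$ for all distinct $v,w\in A$. For either topology, the groups $U(A,V)$ with $V$ open and of this kind form a base at the identity. Given $g\in G$, let $m=m(g)$ be the point at which the arc from $go_n$ first meets the convex hull of $A$. It is the same for all $n$ with $A\subseteq gC_n$. Define the \emph{$(A,V)$-type} of $g$ as follows.
\begin{itemize}
\item[(a)] If $m\in A$, the type consists of $m$ and the $V$-orbit of $\xi_m(g)$.
\item[(b)] Otherwise $m$ lies between adjacent points $u,w\in A$, listed in an order fixed in advance. The type consists of $(u,w)$ and the $\Gamma$-orbit of the triple $(\lambda_m(u),\lambda_m(w),\xi_m(g))$.
\end{itemize}

\begin{lemma}\label{Lem:Types}
Let $U=U(A,V)$. Then $UgH=Ug'H$ if and only if $g$ and $g'$ have the same $(A,V)$-type.
\end{lemma}

\begin{proof}
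The type is invariant under $U$ on the left. It is invariant under $H$ on the right, because each element of $H$ fixes almost all $o_n$.

Conversely, suppose that the types agree. Take $n$ with $A\subseteq gC_n\cap g'C_n$. Put $m=m(g)$ and $x=go_n$. Map the subtree $A\cup\{m,x\}$ by the identity on $A$, with $m\mapsto m(g')$ and $x\mapsto g'o_n$. Prescribe local actions as follows.
\begin{itemize}
\item $\gamma_v=1$ for $v\in A\setminus\{m\}$.
\item $\gamma_m$ witnesses the equality of the orbits in the two types, with $\gamma_m\in V$ in case (a).
\item $\gamma_x=\sigma(g',o_n)\sigma(g,o_n)^{-1}$, which sends the label of $gC_n$ to that of $g'C_n$.
\end{itemize}
These data satisfy the hypothesis of Lemma~\ref{Lem:ExtendTree}, which gives an extension $k\in U$. The element $g'^{-1}kg$ fixes $o_n$ with trivial local action, so $h:=(g'^{-1}kg)_{C_n}$ belongs to $H$. On $gC_n\supseteq A$, the element $g'hg^{-1}$ agrees with $k$ and has the same local actions. Hence $g'hg^{-1}\in U$, and $g'\in UgH$.
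\end{proof}

\begin{theorem}\label{Thm:Main}
The groups $(G,\tau_0)$ and $(G,\tau_1)$ have the same minimal flows. The first is CAP and the second is not.
\end{theorem}

\begin{proof}
For $i=0,1$, let $\mathcal{C}_i$ be the algebra of Lemma~\ref{Lem:Stone} for $(G,\tau_i)$ and $H$. Clearly $\mathcal{C}_0\subseteq\mathcal{C}_1$.

\begin{claim}
$\mathcal{C}_0=\mathcal{C}_1$.
\end{claim}

Suppose that $S=U(A,V)SH$, where $V$ is $\tau_1$-open and fixes the labels $\lambda_v(w)$ for distinct $v,w\in A$. For $v\in A$, let $E_v$ be the set of labels $i$ such that the branch at $v$ labeled $i$ misses $A$ and $[v,i]\subseteq S$. By Lemma~\ref{Lem:Types}, $E_v$ is $V$-invariant, and an element $g$ with $m(g)=v$ belongs to $S$ exactly when $\xi_v(g)\in E_v$.

Let $W\le\Gamma$ be the subgroup which preserves each $E_v$ and fixes each of the labels $\lambda_v(w)$. It is $\tau_0$-open by item 4 of Proposition~\ref{Prop:Local}. Types of kind (b) do not involve $V$, so membership in $S$ depends only on the $(A,W)$-type. Thus $S=U(A,W)SH$, which proves the claim.

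\begin{claim}
Every non-empty $S\in\mathcal{C}_1$ is syndetic.
\end{claim}

Let $S=U(A,V)SH$ as before, and let $g\in S$ and $m=m(g)$. All members of $[m,\xi_m(g)]$ have the type of $g$, so $S$ contains this set. We have $k[v,i]=[kv,\sigma(k,v)i]$, so $G$ permutes the sets $[v,i]$ transitively. For $v\ne w$, the sets $[v,\lambda_v(w)]$ and $[w,\lambda_w(v)]$ cover $G$. Hence two translates of $S$ cover $G$, which proves the claim.

By Lemma~\ref{Lem:Stone}, the Stone space of $\mathcal{C}_0=\mathcal{C}_1$ is the universal minimal flow for both topologies. The minimal flows for either topology are the factors of this action, so they coincide.

It remains to count double cosets. By items 3 and 4 of Proposition~\ref{Prop:Local}, $\Gamma$ has finitely many orbits on $\Omega^3$, and each $\tau_0$-open $V$ has finitely many orbits on $\Omega$. For such $V$ there are finitely many $(A,V)$-types, so $(G,\tau_0)$ is CAP by Lemmas~\ref{Lem:Types} and~\ref{Lem:Stone}.

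On the other hand, let $V$ be $\tau_1$-open with infinitely many orbits on $\Omega$. Since every $[v,i]$ is non-empty, infinitely many $(\{v\},V)$-types are realized. So $(G,\tau_1)$ is not CAP.
\end{proof}

This proves the second theorem of the introduction.

\begin{cor}\label{Cor:Threshold}
Let $\kappa$ be an infinite cardinal. The homeomorphism type of the universal minimal flow determines the CAP property among groups of character at most $\kappa$ if and only if $\kappa<\cont$.
\end{cor}

\begin{proof}
Both topologies in Theorem~\ref{Thm:Main} have character at most $\cont$, which settles the case $\kappa\ge\cont$. Suppose that $K$ has character at most $\kappa<\cont$. By Fact~\ref{Fact:BZ}, $\M(K)$ has weight at most $\kappa$ if $K$ is CAP. Otherwise it contains $\beta\omega$, and so has weight at least $\cont$.
\end{proof}

We end with the case left open by Theorem~\ref{Thm:AP}.

\begin{que}
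Is every topological group $K$ for which $\ap(\Sa(K))$ is closed a CAP group?
\end{que}

A counterexample would be neither precompact nor ambitable, and it would have no stable neighborhood. Starting from $V_0\in\cN_K$ with $\cov(V_0)$ infinite and choosing $V_{n+1}^6\subseteq V_n$, we would then have $\cov(V_n)\ge\aleph_n$ for every $n$.

\begin{thebibliography}{99}
\footnotesize
\bibitem{BT} G.~Basso and T.~Tsankov, \emph{Topological dynamics of kaleidoscopic groups}, Adv. Math. 416 (2023); arXiv:2209.02607.
\bibitem{BZ} G.~Basso and A.~Zucker, \emph{Topological dynamics beyond Polish groups}, Comment. Math. Helv. 96 (2021), 589--630; arXiv:2008.08471.
\bibitem{BZ2} G.~Basso and A.~Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.
\bibitem{BPT} M.~Bodirsky, M.~Pinsker and T.~Tsankov, \emph{Decidability of definability}, J. Symb. Log. 78 (2013).
\bibitem{BoT} A.~Bouziad and J.-P.~Troallic, \emph{A precompactness test for topological groups in the manner of Grothendieck}, Topology Proc. 31 (2007), 19--30.
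\bibitem{DMW} B.~Duchesne, N.~Monod and P.~Wesolek, \emph{Kaleidoscopic groups: permutation groups constructed from dendrite homeomorphisms}, Fund. Math. 247 (2019); arXiv:1801.09787.
\bibitem{GR} R.~L.~Graham and B.~L.~Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971), 257--292.
\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Topological properties of some algebraically defined subsets of $\beta\mathbb{N}$}, Topology Appl. 220 (2017).
\bibitem{JZ} C.~Jahel and A.~Zucker, \emph{Topological dynamics of Polish group extensions}, preprint, 2019.
\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov and S.~Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.
\bibitem{Kw} A.~Kwiatkowska, \emph{Universal minimal flows of generalized Wa\.zewski dendrites}, J. Symb. Log. 83 (2018).
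\bibitem{Pachl} J.~Pachl, \emph{Ambitable topological groups}, Topology Appl. 156 (2009); arXiv:0803.3405.
\bibitem{Pachl2} J.~Pachl, \emph{Another ambitable group}, arXiv:2606.06000.
\bibitem{So} M.~Soki\'c, \emph{Semilattices and the Ramsey property}, J. Symb. Log. 80 (2015).
\bibitem{ZucThesis} A.~Zucker, \emph{New directions in the abstract topological dynamics of Polish groups}, Ph.D. thesis, Carnegie Mellon University, 2018.
\end{thebibliography}

\end{document}
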